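\documentclass[prl,twocolumn,aps]{revtex4-1}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{Geometric Perspective for Spin-$F$ Solitons: Braided Majorana Stars and a Sum Rule for Kink Transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a spin-1 condensate, a magnetic soliton can be viewed as a kink hidden in the relative position of two Majorana stars. We extend this picture to every spin $F$ and show that transitions between kinks are forced by a counting law. A hidden kink is a braid of $2F$ stars on the sphere and carries a $\mathbb Z_{4F-2}$ charge. Every closed family of solitons undergoes a net number $4F-2$ of star collisions per period of its momentum, whatever the interactions. We prove that this count is attained by traveling waves of the spin-$F$ Gross-Pitaevskii equation with weak spin-dependent interactions, and we give their transition velocities to leading order. For every $F$ there is an open set of couplings for which the kinks of one soliton family generate the entire spherical braid group. The known $0\pi$--$2\pi$ transition is the case $F=1$.
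\end{abstract}

\maketitle

\textit{Introduction.--}A spin-1/2 state is one point on the Bloch sphere, and a spin-$F$ state is $2F$ points, its Majorana stars \cite{Majorana}. Two lines of work apply this picture to spinor condensates. The first holds for all $F$. It uses the stars to label ground states and vortices \cite{BTD}, to write hydrodynamic equations \cite{BPR,Lamacraft}, and to compute multipoles \cite{Bruno,Romero}. The second concerns solitons. Qu \textit{et al.} found numerically that the magnetic soliton of a Rabi-coupled condensate switches between a $2\pi$ and a $0\pi$ type \cite{Qu}. Biguo and Ma recently explained the geometry of this switch for spin 1 \cite{BM}. They lifted the spinor to a product of two distinguishable spin-1/2 states, identified the $2\pi$ soliton as a kink in the relative vector of the two stars, and described the transition as a change from kink to dip. Their construction rests on a single square root and on a numerically known soliton. It leaves open what a hidden kink is for more than two stars, how many transitions must occur, and at which velocities.

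In this Letter, we address these questions for every $F\ge1$. The singlet amplitude of Ref.~\cite{BM} is replaced by the discriminant of the Majorana polynomial, and the two classes, kink and dip, are replaced by braids. The degree of the discriminant then fixes the net number of transitions in terms of the soliton momentum.

We also prove that the count is sharp. We construct soliton families that attain it, locate their transitions, and determine their braids. Already for $F=3$ with a quadratic Zeeman field, one family carries two kinks whose star permutations do not commute. Detailed proofs are in the Supplemental Material.

\textit{Product state construction for arbitrary spin.--}Factor the Majorana polynomial of a spinor $\psi$ as
\begin{equation}
\sum_{m=-F}^{F}\binom{2F}{F+m}^{1/2}\psi_m\zeta^{F+m}
=\prod_{i=1}^{2F}(z_{i\uparrow}\zeta+z_{i\downarrow}).
\label{poly}
\end{equation}
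Then $\psi$ is the spin-$F$ part of the product state $|\Phi\rangle=\bigotimes_i|z_i\rangle$, whose squared norm we call $n_\Phi$. The stars are the Bloch vectors $\vec p_i$ of the $z_i$. Each pair has an average vector $\vec\beta_{ij}=(\vec p_i+\vec p_j)/2$ and a relative vector $\vec\gamma_{ij}=(\vec p_i-\vec p_j)/2$. The magnetization and the nematic tensor are
\begin{equation}
\mathbf F=\sum_i\lambda_i\vec p_i,\quad
\mathcal N^\circ=\sum_{i<j}\lambda_{ij}
(\vec\beta_{ij}\vec\beta_{ij}-\vec\gamma_{ij}\vec\gamma_{ij})^\circ ,
\label{multi}
\end{equation}
where $\circ$ denotes the traceless part and all weights are strictly positive. For $F=1$ every weight is $n_\Phi/2$, which recovers the relations of Ref.~\cite{BM}. Bruno gave these moments as alternating sums \cite{Bruno}; the addition here is the positivity.

Each pair also has a singlet amplitude $\phi_{ij}=z_{i\uparrow}z_{j\downarrow}-z_{i\downarrow}z_{j\uparrow}$, of modulus $|z_i||z_j||\vec\gamma_{ij}|$. The product
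\begin{equation}
\Delta(\psi)=\prod_{i<j}\phi_{ij}^2
\end{equation}
does not depend on how the stars are labeled. It is the discriminant of Eq.~\eqref{poly}, a rotation-invariant homogeneous polynomial in $\psi$ of degree $4F-2$, with real coefficients. It vanishes exactly when two stars coincide or $\psi=0$. For $F=1$, $\Delta=2(\psi_0^2-2\psi_{+1}\psi_{-1})$ is twice the squared singlet amplitude of Ref.~\cite{BM}.

\textit{Hidden kinks as braids.--}Set $\hbar$, the atomic mass and the background density $n$ to one. Let the background spinor $\chi$ have distinct stars. Consider a profile with $\psi(\pm\infty)=e^{i\theta_\pm}\chi$, and let $\theta=\theta_+-\theta_-$ be its phase step. If $\Delta(\psi(x))$ never vanishes, the stars trace a braid as $x$ runs along the line. Two such profiles can be deformed into each other without a zero of $\Delta$ exactly when they give the same element of the spherical braid group $B_{2F}(S^2)$.

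The phase of $\Delta$ supplies an integer,
\begin{equation}
\nu=\frac1{2\pi}\Big[\int\partial_x\arg\Delta\,dx-(4F-2)\theta\Big].
\label{nu}
\end{equation}
Since $\theta$ is defined modulo $2\pi$, a single profile fixes $\nu$ modulo $4F-2$. This charge is the signed number of star exchanges in the braid, the quantity that labels the abelianization $\mathbb Z_{4F-2}$ of $B_{2F}(S^2)$ \cite{FVB}. For $F=1$ the whole group is $\mathbb Z_2$, and its two elements are the dip and the kink. For higher spin the group is non-Abelian.

\textit{Sum rule for transitions.--}Let $\psi(x,\tau)$ be a family of profiles, continuous on $[-\infty,\infty]\times[0,1]$, and choose $\theta_\pm(\tau)$ continuous. The parameter $\tau$ may be time or may label a soliton branch. Assume that the two end profiles have integrable derivatives and no zero of $\Delta$. The canonical momentum is \cite{SB}
\begin{equation}
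P=\int\mathrm{Im}\,\psi^\dagger\partial_x\psi\,dx-\theta .
\end{equation}

We call a zero of $\Delta$ in the $(\tau,x)$ plane a collision. Its index is the winding number of $\Delta$ around it. At a nondegenerate zero the index is $\pm1$, exactly two stars meet, and the braid gains or loses one exchange. The net index $I$ is the winding number of $\Delta$ around the boundary of the strip. By homogeneity, the edges $x=\pm\infty$ contribute $-(4F-2)[\theta(1)-\theta(0)]/2\pi$. Adding the other two edges gives $I=\nu(1)-\nu(0)$. Eliminating $\theta$ in favor of $P$, we obtain
\begin{equation}
I=\frac{4F-2}{2\pi}\,[P(1)-P(0)]+\Lambda(1)-\Lambda(0),
\end{equation}
where
\begin{equation}
\Lambda=\frac1{2\pi}\int\big[\partial_x\arg\Delta-(4F-2)\,\mathrm{Im}\,\psi^\dagger\partial_x\psi\big]dx .
\end{equation}
The quantity $\Lambda$ depends only on the shape of the profile. It therefore cancels for a closed family, meaning one whose end profiles agree up to a translation and a constant phase. A branch that starts and ends in the uniform state is an example. For a closed family, in physical units,
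\begin{equation}
\boxed{\;I=(4F-2)\,\frac{P(1)-P(0)}{2\pi\hbar n}\;}
\label{sum}
\end{equation}
and the fraction is an integer. \emph{Each momentum period requires at least $4F-2$ collisions, counted with multiplicity.} No equation of motion was used, so this holds for all interaction strengths. For $F=1$ it gives two transitions, in agreement with those found on either side of the static wall in Ref.~\cite{Qu}.

A scalar dark soliton meets the rule with one density node of index $4F-2$. A simple collision is thus the fraction $1/(4F-2)$ of a phase slip, and it occurs at nonzero density.

Several ingredients here are classical: the degree of the discriminant, the geometric nature of soliton momentum \cite{Haldane}, and phase slip through textures \cite{AT}. For spin 1, the zeros of $\Delta$ are the C points of polarization optics, whose relation to geometric phases is known \cite{BAD}. We are not aware of an earlier statement of Eq.~\eqref{sum} or of its realization below.

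\textit{Soliton families and their braids.--}Consider the Gross-Pitaevskii equation
\begin{equation}
i\partial_t\psi=-\tfrac12\partial_x^2\psi+(H-\mu)\psi+g|\psi|^2\psi+\delta\frac{\partial W}{\partial\psi^*}.
\label{GP}
\end{equation}
Here $H$ is a real symmetric matrix and $W$ is any rotation-invariant contact interaction. We work in a subspace $V$ that is invariant under complex conjugation, $H$ and $\partial W/\partial\psi^*$. It may be the whole spin space. Assume that the two lowest levels of $H$ in $V$ are simple, with energies $0$ and $\epsilon$ and real unit eigenvectors $\chi$ and $\xi$, and that
\begin{equation}
\Delta(\chi)\ne0,\qquad 0<2\epsilon<g .
\end{equation}
For $H=\Omega_zS_z+\Omega_xS_x+qS_z^2$ with $q\Omega_x\ne0$, shifted by a constant, simplicity and $\Delta(\chi)\neq0$ hold for every $F$.

At $\delta=0$ and $\mu=g$, Eq.~\eqref{GP} has the known dark-bright solitons \cite{BA,SB}
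\begin{equation}
\psi=\frac{(s-i\tanh y)\,\chi+\eta\,e^{isy}\sech y\;\xi}{\sqrt{1+s^2}},
\label{DB}
\end{equation}
with $s\in\mathbb R$, $y=\kappa(x-vt)$, $\kappa^2=2\epsilon/(1+s^2)$, $v=s\kappa$ and $\eta^2=1-2\epsilon/g$. As $s$ decreases from $+\infty$ to $-\infty$, they form a closed family along which $P$ increases by $2\pi$.

These solitons lie on the complex line of states $w\chi+\xi$; constellations on such lines were studied in Ref.~\cite{CGS}. Let $w_1,\dots,w_{4F-2}$ be the roots of the polynomial $\Delta(w\chi+\xi)$. The collisions of Eq.~\eqref{DB} are the solutions of
\begin{equation}
Z(y,s)\equiv e^{-isy}(s\cosh y-i\sinh y)=\eta w_k .
\label{Z}
\end{equation}

Fix $v_1<\sqrt{2\epsilon}$ such that $s(v_1)>\eta\max_k|w_k|$. \emph{For every $W$ and all sufficiently small $|\delta|$, Eq.~\eqref{GP} has a smooth family of traveling solitons with $|v|\le v_1$, which reduces to Eq.~\eqref{DB} at $\delta=0$.} Their density never vanishes, and they have the following properties.

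(a) The braids at $v=\pm v_1$ are trivial. As $v$ decreases from $v_1$ to $-v_1$, the net index is $4F-2$.

(b) Suppose that $\eta\max_k|w_k|<3/2$, and that the roots are simple or $\dim V=2$. Then there is exactly one collision for each distinct root, with index equal to its multiplicity. For a real root it occurs at the soliton center, at the velocity
\begin{equation}
v_k=\frac{\sqrt{2\epsilon}\;\eta w_k}{\sqrt{1+\eta^2w_k^2}}+O(\delta).
\label{vk}
\end{equation}

(c) If, in addition, all roots are real and simple, the family passes through each of the $4F-2$ charges in turn, and its braids generate the whole group $B_{2F}(S^2)$. For every $F$, this happens on a nonempty open set of $(H,g)$.

The magnetic soliton of Ref.~\cite{BM} belongs to $F=1$ and $H=qS_z^2$ with $q>0$. Here $V$ is spanned by $\chi=|0\rangle$ and $\xi=(|1\rangle+|{-1}\rangle)/\sqrt2$, and the roots are $w=\pm1$. Since $\eta<1$, (b) applies for all $0<2q<g$. There are exactly two dip--kink transitions, at
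\begin{equation}
v^2=q\,\frac{g-2q}{g-q}+O(\delta).
\end{equation}

For higher integer spin, take $H=q(S_z^2-F^2)$ with $q<0$. Let $V$ be spanned by $\chi=(|F\rangle+|{-F}\rangle)/\sqrt2$ and $\xi=|0\rangle$, so that $\epsilon=|q|F^2$. The background stars form a regular $2F$-gon, and
\begin{equation}
\Delta(w\chi+\xi)\propto w^{2F-2}(w^2-w_+^2)^F,\quad
w_+^2=\tfrac12\tbinom{2F}{F}.
\label{polygon}
\end{equation}
For $F\ge2$ and $\eta w_+<3/2$ there are three transitions, and $\nu$ takes the values
\begin{equation}
0\;\to\;F\;\to\;3F-2\;\to\;4F-2 .
\end{equation}
The two intermediate kinks exchange neighboring stars, in the two possible ways of pairing neighbors around the polygon. For $F=3$ the permutations are $(12)(34)(56)$ and $(23)(45)(61)$. They do not commute, so a collision-free deformation cannot interchange two such kinks while keeping both braids unchanged.

\textit{Conclusion and Discussion.--}Hidden kinks exist for every spin $F\ge1$ and are classified by braids of the Majorana stars. The net number of their transitions is fixed by Eq.~\eqref{sum}, and solitons of the Gross-Pitaevskii equation attain this number. A soliton driven around a closed branch by a constant force $f$ therefore undergoes collisions at the mean net rate $(4F-2)f/2\pi\hbar n$.

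The sum rule applies to any continuous family at any coupling. Our existence proof and Eq.~\eqref{vk} require weak spin-dependent interactions, so they do not cover the regime $q\ll g_sn$ emphasized in Ref.~\cite{BM}. We make no claim about dynamical stability.

\clearpage
\onecolumngrid
\begin{center}\textbf{\large Supplemental Material}\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

We derive Eq.~\eqref{multi}, justify the braid classification, prove the existence statement and properties (a)--(c), and work out the examples.

\section{The positive weights of the multipoles}

Spin coherent states are symmetric product states. Hence the Husimi function of $\psi$ is the restriction to the unit sphere of
\begin{equation}
Q(\vec r)=n_\Phi4^{-F}\prod_i(1+\vec r\cdot\vec p_i).
\end{equation}
The standard coherent-state formulas \cite{Bruno} are
\begin{equation}
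\mathbf F=C\oint\vec r\,Q,\qquad
\mathcal N^\circ=C(F+\tfrac32)\oint(\vec r\,\vec r)^\circ Q,\qquad
C=\frac{(F+1)(2F+1)}{4\pi}.
\end{equation}
Let $B$ be the unit ball and $T$ a traceless symmetric matrix. The divergence theorem gives $\oint\vec r\,Q=\int_B\nabla Q$ and
\begin{equation}
\oint T_{ab}r_ar_b\,Q=\int_BT_{ab}r_b\,\partial_aQ
=\tfrac12\int_B(1-r^2)\,T_{ab}\,\partial_a\partial_bQ .
\end{equation}
Since $(\vec p_i\vec p_j+\vec p_j\vec p_i)/2=\vec\beta_{ij}\vec\beta_{ij}-\vec\gamma_{ij}\vec\gamma_{ij}$, we obtain Eq.~\eqref{multi} with
\begin{equation}
\lambda_i=\frac{Cn_\Phi}{4^F}\int_B\prod_{k\ne i}(1+\vec r\cdot\vec p_k),\qquad
\lambda_{ij}=\frac{Cn_\Phi}{4^F}(F+\tfrac32)\int_B(1-r^2)\prod_{k\ne i,j}(1+\vec r\cdot\vec p_k).
\end{equation}
Both integrands are positive inside $B$.

\section{The braid and its charge}

Spinors with $\Delta\ne0$ form a bundle over the space of $2F$ distinct unordered points on $S^2$. The fiber consists of the nonzero complex multiples of one spinor, and the fundamental group of the base is $B_{2F}(S^2)$. A deformation of the loop of stars lifts to a deformation of the profile. Two profiles with the same loop differ by a nowhere vanishing scalar function. This function can be deformed to $1$, because the phases at $\pm\infty$ are free. This proves the classification.

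For a smooth profile, rotate the axes so that no root $\zeta_i$ of Eq.~\eqref{poly} passes through infinity. Then
\begin{equation}
\Delta=\psi_F^{\,4F-2}\prod_{i<j}(\zeta_i-\zeta_j)^2 .
\end{equation}
The phase of $\psi_F$ advances by $\theta$ modulo $2\pi$. Each elementary exchange advances the phase of the product by $\pm2\pi$. Thus $\nu$ equals the signed number of exchanges modulo $4F-2$.

Near a spinor with coincident stars, $\Delta$ is a nonvanishing factor times the discriminants of the clusters. A cluster of $k$ stars contributes a zero of order $k-1$, and $\psi=0$ is a zero of order $4F-2\ge2$. At a nondegenerate collision, therefore, exactly two stars meet. There $(\zeta_1-\zeta_2)^2$ is $\Delta$ times a nonvanishing function, so passing the collision inserts one exchange, with sign equal to the index.

\section{Collisions of the dark-bright solitons}

From now on $x$ is the comoving coordinate. Let $\delta=0$ and $U=2g(|\psi|^2-1)$. If $\psi_E$ is the component of a traveling wave along an eigenvector of $H$ with energy $E$, then $f=e^{-ivx}\psi_E$ obeys
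\begin{equation}
f''=(U+2E-v^2)f .
\label{lin}
\end{equation}
For Eq.~\eqref{DB}, $U=-2\kappa^2\sech^2\kappa x$ and $\kappa^2=2\epsilon-v^2$. With this potential, $h''=(U+\omega^2)h$ is solved by
\begin{equation}
h_\pm=e^{\pm\omega x}(\omega\mp\kappa\tanh\kappa x).
\label{h}
\end{equation}
The choices $\omega=-iv$ and $\omega=\kappa$ verify the two components of Eq.~\eqref{DB}. For real $\omega>\kappa$, the functions $h_\pm$ are independent, and no nonzero solution decays at both ends.

Write $\psi=a\chi+b\xi$. Then $b\ne0$ and $a/b=Z/\eta$, so
\begin{equation}
\Delta(\psi)=\Delta(\chi)\prod_k(a-w_kb)=\Delta(\chi)\,(b/\eta)^{4F-2}\prod_k(Z-\eta w_k).
\label{fact}
\end{equation}
Direct differentiation gives
\begin{equation}
\partial_yZ=-i(1+s^2)e^{-isy}\cosh y,\qquad
\partial_sZ=e^{-isy}(\cosh y-y\sinh y-isy\cosh y).
\end{equation}
Consequently
\begin{equation}
|Z|^2=s^2\cosh^2y+\sinh^2y,\qquad
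\frac{\partial(\mathrm{Re}\,Z,\mathrm{Im}\,Z)}{\partial(y,s)}=(1+s^2)\cosh^2y\,(1-y\tanh y).
\label{jac}
\end{equation}
When $\tau$ increases as $s$ decreases, the planes $(\tau,x)$ and $(y,s)$ have the same orientation.

The only zero of $Z$ is the origin, and its index is $+1$. On the lines $v=\pm v_1$, and for large $|y|$, we have $|Z|>\eta\max_k|w_k|$. Each factor $Z-\eta w_k$ therefore has net index one in the strip. The loops at $v=\pm v_1$ can be contracted to $w=\infty$ without meeting a root, so their braids are trivial. This proves (a) at $\delta=0$.

The set $O=\{(y,s):|Z|<3/2\}$ is connected. On it $\sinh|y|<3/2$, so
\begin{equation}
y\tanh y<\frac{3}{\sqrt{13}}\ln\frac{3+\sqrt{13}}2<1 .
\end{equation}
By Eq.~\eqref{jac}, $Z$ is a proper, orientation-preserving local diffeomorphism from $O$ to the disk of radius $3/2$. It is thus a covering of a disk, hence a diffeomorphism. Each equation $Z=\eta w_k$ with $\eta|w_k|<3/2$ has exactly one solution, which is nondegenerate and has index $+1$. Since $Z(0,s)=s$, a real root is reached at $y=0$, $s=\eta w_k$. This proves (b) at $\delta=0$.

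\section{Solitons with spin-dependent interactions}

We use the standard method of continuing a reversible orbit by transversality, and we verify the required nondegeneracy.

\textit{Matching problem.--}Let $d=\dim V$. The lowest level of $H$ is simple, so the implicit function theorem continues $(\chi,g)$ to a real unit background $\chi_\delta$ and a chemical potential $\mu_\delta$. Traveling waves solve an ordinary differential equation for $(\psi,\psi')\in\mathbb R^{4d}$. It is invariant under constant phases. It is also invariant under the reversal $\psi(x)\to\psi(-x)^*$, because $H$ and the Clebsch-Gordan coefficients in $W$ are real.

At $\delta=0$, the exponents of the linearization about $\chi$ are $0$, $0$ and $\pm2\sqrt{g-v^2}$ for the $\chi$ component. Each excited level $E$ adds $iv\pm\sqrt{2E-v^2}$ and their complex conjugates. Hence there is $\sigma>0$ such that, for $|v|\le v_1$ and small $\delta$, exactly $2d-1$ exponents have real part below $-\sigma$ and the rest have real part above $-\sigma$.

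By the strong stable manifold theorem \cite{HPS}, the nearby solutions that approach $\chi_\delta$ faster than $e^{-\sigma x}$ form a smooth manifold of dimension $2d-1$. It depends smoothly on the parameters, and variations along it also decay exponentially. Let $z$ be a coordinate on this manifold at a fixed large $x$. Continue the solution back to $x=0$, multiply it by $e^{i\theta_+}$, and define
\begin{equation}
G(\theta_+,z;v,\delta)=\big(\mathrm{Im}\,\psi(0),\ \mathrm{Re}\,\psi'(0)\big)\in\mathbb R^{2d}.
\end{equation}
A zero of $G$ satisfies $\psi(-x)^*=\psi(x)$, so it is a soliton. Equation~\eqref{DB} provides a zero at $\delta=0$. We show that the square matrix $\partial G/\partial(\theta_+,z)$ is invertible there.

\textit{Nondegeneracy.--}Denote first variations by dots. A kernel vector gives a solution $\dot\psi$ of the linearized equation such that $\dot\psi(-x)^*=\dot\psi(x)$ and $\dot\psi-i\dot\theta_+\psi$ decays exponentially at $+\infty$. Its components with $E>\epsilon$ solve Eq.~\eqref{lin} and decay at both ends, so they vanish by Eq.~\eqref{h}.

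For the components $a$ and $b$ we use the third-order equation for squared eigenfunctions, familiar from Korteweg-de Vries theory. Set
\begin{equation}
L_\lambda=\partial_x^3-4(U+\lambda)\partial_x-2U' .
\end{equation}
It annihilates every product of two solutions of $f''=(U+\lambda)f$. For any two-component traveling wave, Eq.~\eqref{lin} therefore gives
\begin{equation}
L_{-v^2}|a|^2=0,\qquad L_{\kappa^2}|b|^2=0,\qquad
|a|^2+|b|^2=1+\frac U{2g}.
\end{equation}
Define $K=U''-3U^2-4\kappa^2U$, so that $L_{\kappa^2}U=K'$. Note that $L_{-v^2}=L_{\kappa^2}+8\epsilon\,\partial_x$. Applying $L_{\kappa^2}$ to the third relation gives $-8\epsilon(|a|^2)'=-2U'+K'/2g$. Integration from $+\infty$ yields
\begin{equation}
|a|^2=1+\frac U{4\epsilon}-\frac K{16\epsilon g}.
\label{na}
\end{equation}
Inserting this in $L_{-v^2}|a|^2=0$ gives $L_{-v^2}K=4gK'$, that is,
\begin{equation}
L_{g-v^2}K=0 .
\label{K}
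\end{equation}
The same steps apply to first variations.

On the soliton $K=0$, so Eq.~\eqref{K} linearizes to $L_{g-v^2}\dot K=0$. Thus $\dot K$ is a combination of $h_+^2$, $h_+h_-$ and $h_-^2$, with $\omega=\sqrt{g-v^2}>\kappa$. Now $\dot U$, and hence $\dot K$, is even and decays. Decay at $+\infty$ leaves only $h_-^2$, which diverges at $-\infty$. Therefore $\dot K=0$, which reads
\begin{equation}
\dot U''=(6U+4\kappa^2)\dot U .
\end{equation}
Constancy of the Wronskian shows that the decaying solutions are multiples of $U'$. Since $U'$ is odd, $\dot U=0$. Equation~\eqref{na} then shows that the variations of $|a|^2$ and $|b|^2$ vanish.

With $\dot U=0$, the variations $\dot a$ and $\dot b$ solve the same linear equations as $a$ and $b$. Decay gives $\dot b=cb$ for a constant $c$. The reversal symmetry makes $c$ real, and the vanishing variation of $|b|^2$ gives $c=0$.

Finally, $e^{-ivx}(\dot a-i\dot\theta_+a)$ is an exponentially decaying solution of $f''=(U-v^2)f$. Every nonzero solution is asymptotic to a nonzero combination of $e^{\pm ivx}$, or of $1$ and $x$ if $v=0$. Hence $\dot a=i\dot\theta_+a$. The reversal symmetry forces $\dot\theta_+=0$. So $\dot\psi=0$, and the kernel is trivial.

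\textit{Continuation of the collisions.--}The implicit function theorem and compactness of $[-v_1,v_1]$ now give a smooth family of solitons for small $|\delta|$. As $\delta\to0$, it converges to Eq.~\eqref{DB} uniformly on $[-\infty,\infty]\times[-v_1,v_1]$, and in $C^1$ on bounded sets. The density of Eq.~\eqref{DB} is at least $\eta^2$, so it stays positive. Uniform convergence preserves the end braids and the boundary winding number, which proves (a).

Under the assumptions of (b), $|\Delta|$ is bounded away from zero outside small neighborhoods of the unperturbed collisions. For simple roots, these collisions are nondegenerate zeros of $\Delta$. Each continues to a unique zero, displaced by $O(\delta)$. For $\dim V=2$, the first equality in Eq.~\eqref{fact} holds for every $\delta$, and the same argument applies to each factor. The reversal maps a collision at $(x,v)$ to one at $(-x,v)$. By uniqueness, a collision at the center stays at the center. This proves (b).

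\section{Generation of the braid group}

At $\delta=0$, the soliton with parameter $s$ traces the loop $w=Z(y,s)/\eta$ on the Riemann sphere, based at $w=\infty$. For $|s|<3/2$, the part of the loop with $|Z|<3/2$ is a single arc, since $|Z|$ increases with $|y|$. We have $Z(-y,s)=Z(y,s)^*$, and $Z$ is injective on $O$. The arc therefore crosses the real axis only at $Z=s$. The exterior of the disk is simply connected and contains no root.

If all roots are real, the loop is thus homotopic to the vertical line $\mathrm{Re}\,w=s/\eta$. The loops just before and just after a transition differ by a loop around that one root. Together they generate the fundamental group of the sphere with the roots removed.

We now use Zariski's theorem \cite{Zariski}: if a projective line $\ell$ meets a hypersurface $X\subset\mathbb{CP}^N$ of degree $D$ in $D$ distinct points, then $\pi_1(\ell\setminus X)\to\pi_1(\mathbb{CP}^N\setminus X)$ is onto. Take $N=2F$ and $X=\{\Delta=0\}$. The target group is $B_{2F}(S^2)$, so the soliton braids generate it when the roots are simple. Each transition raises $\nu$ by one. For small $\delta$, the braids between transitions are unchanged, by uniform convergence.

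It remains to show that the hypotheses of (c) can be met. We construct a real rational function $R$ of degree $N$ with $2N-2$ simple real critical points and distinct critical values. Start from $R=\zeta$. Given such an $R$, choose a real $\zeta_0$ that is not a pole and for which $R(\zeta_0)$ is not a critical value. Add $c/(\zeta-\zeta_0)$, where $c$ is small and has the sign of $R'(\zeta_0)$. The degree rises by one, and the old critical points persist. Two new ones appear near $\zeta_0\pm\sqrt{c/R'(\zeta_0)}$, with critical values
\begin{equation}
R(\zeta_0)\pm2\sqrt{cR'(\zeta_0)}+O(c).
\end{equation}
This completes the induction.

For $N=2F$, the numerator and denominator of $R$ span a line of Majorana polynomials with $4F-2$ distinct real points where $\Delta=0$. Choose a real orthonormal basis $\chi,\xi$ of this span with $\Delta(\chi)\ne0$. Choose $H$ with these as its two lowest eigenvectors, and take $g$ slightly above $2\epsilon$, so that $\eta$ is small. All hypotheses of (c) then hold. They are open conditions on the real matrix $H$ and on $g$.

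\section{Zeeman Hamiltonians and polygon backgrounds}

For $q\Omega_x\ne0$, the matrix $\Omega_zS_z+\Omega_xS_x+qS_z^2$ is irreducible and tridiagonal. Its spectrum is simple, and its eigenvectors have $\psi_{\pm F}\ne0$, so no root lies at $\zeta=0$ or $\infty$. On Majorana polynomials,
\begin{equation}
S_z=\zeta\partial_\zeta-F,\qquad S_-=\partial_\zeta,\qquad S_+=2F\zeta-\zeta^2\partial_\zeta .
\end{equation}
The eigenvalue equation is therefore of second order, with leading coefficient $q\zeta^2$. A double root at $\zeta\ne0$ would force the polynomial to vanish identically. Hence $\Delta(\chi)\ne0$.

For integer $F$, the span of $|F\rangle+|{-F}\rangle$ and $|0\rangle$ is the common fixed space of $e^{2\pi iS_z/F}$ and $(-1)^Fe^{i\pi S_x}$. Both are symmetries of Eq.~\eqref{GP} when $H$ is a function of $S_z^2$. This space is therefore invariant for every $W$, which covers both examples in the main text.

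For the polygon background, the stars of $w\chi+\xi$ satisfy
\begin{equation}
\zeta^F+\zeta^{-F}=-2w_+/w .
\end{equation}
Let $X_1,X_2$ be the two solutions for $\zeta^F$, so that $X_1X_2=1$. The discriminant is proportional to $w^{4F-2}(X_1X_2)^{F-1}(X_1-X_2)^{2F}$, which gives Eq.~\eqref{polygon}.

As $w$ decreases from $+\infty$ to $w_+$, the stars stay on the equator, and neighbors merge in pairs at $\zeta^F=-1$. As $w$ increases from $-\infty$ to $-w_+$, the other pairs of neighbors merge at $\zeta^F=1$. By the previous section, a soliton with $0<s<\eta w_+$ encircles only $w_+$. One with $-\eta w_+<s<0$ is equivalent to a loop around $-w_+$ alone. These solitons exchange the first and the second set of pairs, respectively. The product of the two permutations has order $F$, so they fail to commute for every $F\ge3$.

\end{document}
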